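\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\begin{document}

\title{Finite-size scaling functions of ${\cal O}(n)$ systems with long-range interaction to three loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The order-parameter distribution of a periodic, fully finite ${\cal O}(n)$ system with interaction $r^{-d-\sigma}$ is calculated in the critical window, for all $n$ and $d=1,2,3$. With $\varepsilon=2\sigma-d$, the existing one-loop theory has an error of order $\varepsilon^{3/2}$. Two- and three-loop contributions of the non-zero modes reduce this error to order $\varepsilon^{7/2}$. They add four terms to the two known corrections to the critical Binder ratio. For $n=1$ the first new term is large and offsets the curvature of the leading square root, which accounts for the nearly linear dependence on $\varepsilon$ seen in simulations. In two dimensions the diagonal Pad\'e approximant gives $Q=0.559$, $0.645$, $0.742$ at $\sigma=1.2$, $1.4$, $1.6$. The published Monte Carlo values are $0.559(4)$, $0.650(3)$, $0.752(7)$.
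\end{abstract}
\maketitle

\section{Introduction}

A finite system at a critical point has no thermodynamic singularities. Its universal properties reside in functions of the ratio of its linear size $L$ to the bulk correlation length~\cite{brezin82}. The distribution of the total magnetization is one such function. Ratios of its moments are the usual means of locating a critical point in a simulation and of identifying its universality class.

For ${\cal O}(n)$ models with periodic boundary conditions this distribution can be calculated by treating the uniform mode exactly and the other modes perturbatively~\cite{brezin85,rudnick85}. The outcome is a series in the square root of the distance $\varepsilon$ from the upper critical dimension. For short-range forces the distribution is known at one loop~\cite{eisenriegler87,sahu25a} and, more recently, at two loops~\cite{sahu25b}.

When the interaction falls off as $r^{-d-\sigma}$, the parameter $\varepsilon=2\sigma-d$ can be made small in an integer dimension~\cite{fisher72}. The one-loop scaling functions for this case were found by Luijten~\cite{luijten99} and by Chamati and Tonchev~\cite{chamati01}, who expressed them through one-dimensional integrals of Mittag-Leffler functions. They determine the ratio $Q=\langle\phi^2\rangle^2/\langle\phi^4\rangle$ up to an error ${\cal O}(\varepsilon^{3/2})$. The bulk exponents have since been calculated to three loops~\cite{benedetti20} and, for $n=1$, to eight~\cite{zheng26}. To our knowledge the finite-size functions have remained at one loop.

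At that order they disagree with simulations. The measured $Q$ is almost linear in $\varepsilon$, both for $d=1$ and for $d=2$, with no visible square-root singularity~\cite{luijten99,luijten02}. A higher-order calculation was suggested as a remedy~\cite{chamati01,tonchev04}, although Ref.~\cite{luijten99} doubted that it could suffice.

In this paper we carry out that calculation. The main result is the effective Hamiltonian of Eqs.~(\ref{main}), (\ref{Ustar}) and (\ref{Rc}). It gives the rescaled distribution, on both sides of $T_c$, up to an error ${\cal O}(\varepsilon^{7/2})$. We expand in a coupling defined by the finite system itself, and we isolate the large-momentum behavior of two lattice convolutions. Every multiloop sum then reduces to Epstein zeta functions and convergent remainders. As in the earlier work, the results are asymptotic series of renormalized perturbation theory.

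Section~\ref{model} defines the model and collects the bulk input. Section~\ref{fss} derives the effective Hamiltonian and applies it to several thermodynamic quantities. Section~\ref{concl} contains our conclusions. The lattice sums and the bulk counterterms are treated in two appendices.

\section{The model and its bulk renormalization}\label{model}

We take an $n$-component field $\varphi(x)=L^{-d/2}\sum_k\varphi(k)e^{ik\cdot x}$, with $k=2\pi m/L$ and $m\in{\mathbb Z}^d$, and the reduced Hamiltonian
\begin{equation}
{\cal H}=\frac12\sum_k\left(|k|^\sigma+r_0\right)|\varphi(k)|^2+\frac{u_0}4\int d^dx\,(\varphi^2)^2 .
\end{equation}
For a lattice model this corresponds to summing the interaction over all periodic images. We fix $d\in\{1,2,3\}$ and set $\sigma=(d+\varepsilon)/2$.

Let $\Omega=2\pi^{d/2}/\Gamma(d/2)$ and $\varphi(k)=\Omega^{1/4}(L/2\pi)^{\sigma/2}\phi_m$. The model then lives on the unit torus, with massless propagator, mass and coupling
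\begin{equation}
G_m=\frac{|m|^{-\sigma}}{\sqrt\Omega},\qquad
\tau=\sqrt\Omega\Big(\frac L{2\pi}\Big)^{\sigma}(r_0-r_{0c}),\qquad
u=\frac{\Omega u_0}{(2\pi)^d}\Big(\frac L{2\pi}\Big)^{\varepsilon}.
\end{equation}
We put $G_0=0$, and a prime on a sum excludes $m=0$. All sums are defined by analytic continuation from large ${\rm Re}\,\sigma$, where they converge absolutely and may be rearranged freely. In this regularization the bulk critical point is $\tau=0$.

The following abbreviations are used throughout, with $\psi$ the digamma function:
\begin{gather}
N_j=n-1+3^j,\qquad P=5n+22,\nonumber\\
D_1=\psi(1)+\psi(d/2)-2\psi(d/4),\qquad D_2=\psi'(1)-\psi'(d/2).
\end{gather}
Thus $N_1=n+2$ and $N_2=n+8$.

The field needs no renormalization~\cite{fisher72,benedetti20}. The minimally subtracted coupling $g$ at the scale $2\pi/L$ obeys
\begin{gather}
\frac1u=\frac1g-\frac{N_2}\varepsilon+\frac{PD_1}\varepsilon\,g+{\cal O}(g^2),\label{ms}\\
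\beta(g)=-\varepsilon g+N_2g^2-2PD_1g^3+\beta_4g^4+{\cal O}(g^5).
\end{gather}
The three-loop beta function was obtained in Ref.~\cite{benedetti20}. Since $\beta_4$ depends on the scheme, we derive it in ours in Appendix~\ref{appB}. The fixed point is
\begin{equation}\label{gstar}
\frac1{g^*}=\frac{N_2}\varepsilon-\frac{2PD_1}{N_2}
+\varepsilon\left[\frac{\beta_4}{N_2^2}-\frac{4P^2D_1^2}{N_2^3}\right]+{\cal O}(\varepsilon^2).
\end{equation}

We rely on the standard fact that the bulk counterterms also renormalize the periodic system~\cite{brezin82}. Its perturbative coefficients are therefore finite at $\varepsilon=0$ when written in terms of $g$ and the renormalized mass. In the scaling limit $g\to g^*$, and the renormalized mass is proportional to $(T-T_c)L^{1/\nu}$.

\section{Finite-size scaling beyond one loop}\label{fss}

\subsection{Method}

Integrating out the modes $m\ne0$ gives the probability density $\propto e^{-{\cal H}_{\rm eff}}$ of the zero mode $\phi\equiv\phi_0$. We omit terms independent of $\phi$. The $\ell$-loop part of ${\cal H}_{\rm eff}$ is $u^{\ell-1}$ times a power series in $\tau$ and $u\phi^2$. By the \emph{degree} of a term we mean its total degree in these two variables.

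We define $R_c$, $\theta$ and $U$, to all orders, by
\begin{equation}\label{defs}
{\cal H}_{\rm eff}=\tfrac12(R_c+\theta)\phi^2+\tfrac14U\phi^4+(\text{terms of degree}\ge3).
\end{equation}
Here $R_c$ and $U$ depend only on $u$, and $\theta$ is $\tau$ times a function of $u$. We use $U$ and $\theta$ as the renormalized parameters, in the spirit of the finite-volume couplings of lattice field theory~\cite{luscher91}. They differ from the minimally subtracted ones by a finite reparametrization. In the scaling limit $U$ is a number of order $\varepsilon$, and $\theta\propto(T-T_c)L^{1/\nu}$.

The critical window is the region where
\begin{equation}
\Phi=U^{1/4}\phi\qquad\text{and}\qquad z=(R_c+\theta)/\sqrt U
\end{equation}
are of order one. There $\theta$ and $w\equiv U\phi^2$ are ${\cal O}(\varepsilon^{1/2})$, so an $\ell$-loop term of degree $p$ is of order $\varepsilon^{\ell-1+p/2}$. For an error ${\cal O}(\varepsilon^{7/2})$ we need $p\le6$ at one loop, $p\le4$ at two loops and $p\le2$ at three loops.

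The three-loop terms of degree two need not be calculated. One of them only changes the nonuniversal factor in $\theta$. The other changes $U$ by ${\cal O}(\varepsilon^4)$, which affects the distribution of $\Phi$ at order $\varepsilon^{7/2}$. It remains to find the terms of degree $\ge3$ to two loops, $U$ to two loops and $R_c$ to three.

\subsection{Computation of the effective Hamiltonian}

\subsubsection{The basic sums}

Let ${\cal E}(s)=\sum'|m|^{-s}$ be the Epstein zeta function, whose only pole is at $s=d$, with residue $\Omega$. Define
\begin{equation}
Z_j=\sum_mG_m^j=\Omega^{-j/2}{\cal E}(j\sigma),\qquad
S_{ijl}=\sum_{m,p}G_m^iG_p^jG_{m+p}^l .
\end{equation}
Among the $Z_j$ only $Z_2=\varepsilon^{-1}+c_0+c_1\varepsilon+\cdots$ is singular at $\varepsilon=0$.

The sums we need are built from the convolutions $B(m)=\sum_pG_pG_{m-p}$ and $\tilde B(m)=\sum_pG_p^2G_{m-p}$. For $m\neq0$ we write
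\begin{equation}\label{split}
B=Z_2+2Z_1G+b,\qquad \tilde B=Z_1G^2+h .
\end{equation}
Appendix~\ref{appA} shows that
\begin{equation}\label{bh}
b=A|m|^{-\varepsilon}-Z_2+\rho,\qquad
h=G\big(\tilde A|m|^{-\varepsilon}+Z_2\big)+\tilde\rho .
\end{equation}
Here $A=1/\varepsilon+{\cal O}(1)$ and $\tilde A=-1/\varepsilon+{\cal O}(1)$ are ratios of gamma functions. The remainders $\rho$ and $\tilde\rho$ are regular at $\varepsilon=0$ and are ${\cal O}(|m|^{-\sigma-2})$, hence summable for $d<4$. It follows that $b$, $h$ and the three continued sums
\begin{equation}\label{s123}
s_1={\sum}'Gb,\qquad s_2={\sum}'Gb^2,\qquad s_3={\sum}'hb
\end{equation}
are finite at $\varepsilon=0$. Indeed, their non-convergent parts involve only ${\cal E}$ near $d/2$, where it is regular.

For $j\ge3$ the subtracted sums
\begin{equation}\label{Sbar}
\bar S_{j11}\equiv S_{j11}-Z_2Z_j={\sum}'G^jb+2Z_1Z_{j+1}
\end{equation}
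are also finite. If at most one index equals 1, then $S_{ijl}$ converges at $\varepsilon=0$ and we set $\bar S_{ijl}=S_{ijl}$.

\subsubsection{Terms of degree three and higher}

In the background $\phi$ there are one longitudinal component, of mass $a=\tau+3u\phi^2$, and $n-1$ transverse components, of mass $a'=\tau+u\phi^2$. Put
\begin{equation}
I_a=\sum_{j\ge0}(-a)^jZ_{j+1},\qquad
S(a_1,a_2,a_3)=\sum_{i,j,l\ge0}(-a_1)^i(-a_2)^j(-a_3)^lS_{i+1,j+1,l+1}.
\end{equation}
One-particle reducible diagrams vanish because $G_0=0$. The one-loop term and the sum of the two-loop diagrams are
\begin{align}
{\cal H}_1&=\tfrac12{\sum}'\left[\ln(1+aG)+(n-1)\ln(1+a'G)\right],\label{H1}\\
{\cal H}_2&=\tfrac u4\left[3I_a^2+2(n-1)I_aI_{a'}+(n^2-1)I_{a'}^2\right]\nonumber\\
&\quad-u^2\phi^2\left[3S(a,a,a)+(n-1)S(a,a',a')\right].\label{H2}
\end{align}

The degree-two part of ${\cal H}_1$ gives $\tau=\theta(1+N_1Z_2U+\cdots)$ and $u=U(1+N_2Z_2U+\cdots)$. Substitution into ${\cal H}_1$ produces the two-loop term
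\begin{equation}\label{ct}
\tfrac12UZ_2\left[(N_1\theta+3N_2w)I_a+(n-1)(N_1\theta+N_2w)I_{a'}\right].
\end{equation}
In ${\cal H}_2$ we set $I_a=\bar I_a-aZ_2$ and $S=\bar S+Z_2(I_{a_1}+I_{a_2}+I_{a_3})$. Apart from terms of degree at most two, the parts containing $Z_2$ are
\begin{align}
&-\tfrac12UZ_2\left[(N_1\theta+N_2w)I_a+(n-1)\big(N_1\theta+(n+4)w\big)I_{a'}\right]\nonumber\\
&-UZ_2w\left[N_2I_a+2(n-1)I_{a'}\right].
\end{align}
They cancel (\ref{ct}) exactly. Let $[\,\cdot\,]_{\ge3}$ denote the terms of degree at least three, and from now on let $a=\theta+3w$ and $a'=\theta+w$. Then
\begin{align}
{\cal H}_{\rm eff}={}&\frac z2\Phi^2+\frac14\Phi^4
+\sum_{j\ge3}\frac{(-1)^{j+1}}{2j}Z_j\left[a^j+(n-1)a'^j\right]\nonumber\\
&+\frac U4\Big[3\bar I_a^2+2(n-1)\bar I_a\bar I_{a'}+(n^2-1)\bar I_{a'}^2\nonumber\\
&\qquad-12w\bar S(a,a,a)-4(n-1)w\bar S(a,a',a')\Big]_{\ge3}
+{\cal O}(\varepsilon^{7/2}).\label{main}
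\end{align}
Every coefficient is finite at $\varepsilon=0$, and $\theta$ may have either sign.

At $T_c$, where $\theta=0$, this becomes
\begin{equation}\label{Hc}
{\cal H}_{\rm eff}=\frac{z_c}2\Phi^2+\frac14\Phi^4+\sum_{j=3}^6v_j\Phi^{2j},\qquad
v_j=(-1)^{j+1}U^{j/2}\left[\frac{N_jZ_j}{2j}-UY_j\right],
\end{equation}
with $z_c=R_c/\sqrt U$. The constants $Y_5$ and $Y_6$ lie beyond our order, and
\begin{align}
Y_3={}&\tfrac12N_1N_3Z_1Z_4+(11n+70)\bar S_{311}+(7n+74)S_{221},\\
Y_4={}&\tfrac12N_1N_4Z_1Z_5+\tfrac14(N_2^2+2N_4)Z_3^2+(29n+214)\bar S_{411}\nonumber\\
&+(26n+460)S_{321}+(3n+78)S_{222}.
\end{align}

\subsubsection{The coupling constant $U$}

The coefficient of $\phi^4/4$ in the tree term and in Eqs.~(\ref{H1}) and (\ref{H2}), at $\tau=0$, is
\begin{equation}\label{Ubare}
U=u-N_2Z_2u^2+\left[N_2^2Z_2^2+4PX+2N_1N_2Z_1Z_3\right]u^3+{\cal O}(u^4),
\end{equation}
where $X=S_{211}-Z_2^2/2$. Equations (\ref{split}) and (\ref{bh}) give
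\[
S_{211}=A\,{\cal E}(d+2\varepsilon)/\Omega+2Z_1Z_3+{\sum}'G^2\rho .
\]
With $A$ from Eq.~(\ref{f}) we find $X=D_1/(4\varepsilon)+\bar X+{\cal O}(\varepsilon)$, where
\begin{equation}
\bar X=c_1+\tfrac12c_0(D_1-c_0)+\tfrac1{16}(D_1^2+D_2)+2Z_1Z_3+{\sum}'G^2\rho .
\end{equation}
The reciprocal of (\ref{Ubare}) is $1/u+N_2Z_2-(4PX+2N_1N_2Z_1Z_3)u+\cdots$. Both of its poles are removed by Eq.~(\ref{ms}). At the fixed point (\ref{gstar}),
\begin{equation}\label{Ustar}
\frac1U=\frac1{g^*}+N_2(c_0+c_1\varepsilon)
-\varepsilon\left[\frac{4P}{N_2}\bar X+2N_1Z_1Z_3\right]+{\cal O}(\varepsilon^2).
\end{equation}

\subsubsection{The coupling constant $R_c$}

The constant $R_c$ is the self-energy at zero momentum and $\tau=0$. Five diagrams contribute to it at three loops. Three are the tadpole carrying a double tadpole, two tadpoles or a sunset. The fourth is the sunset carrying a tadpole. The fifth consists of two bubbles in series, closed by a single line. With the usual weights~\cite{kleinert},
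\begin{align}
\frac{R_c}{N_1}={}&Z_1u-\left[N_1Z_1Z_2+2S_{111}\right]u^2\nonumber\\
&+\left[N_1^2(Z_1Z_2^2+Z_1^2Z_3)+2N_1W_1+6N_1Z_1S_{211}+2N_2W_2\right]u^3+{\cal O}(u^4),\label{Rbare}
\end{align}
where $W_1=\sum_m\tilde BB$, including $m=0$, and $W_2=\sum'GB^2$.

We insert (\ref{split}) and use $B(0)=Z_2$, $\sum_m\tilde B=Z_1Z_2$ and
\[
S_{211}={\sum}'G\tilde B={\sum}'G^2b+Z_2^2+2Z_1Z_3 .
\]
This yields the exact identities
\begin{subequations}
\begin{align}
S_{111}&=s_1+3Z_1Z_2,\\
W_1&=s_3+3Z_1S_{211}-2Z_1^2Z_3,\\
W_2&=s_2+4Z_1S_{211}+Z_1Z_2^2+2Z_2s_1-4Z_1^2Z_3 .
\end{align}
\end{subequations}

Next we eliminate $u$ by inverting (\ref{Ubare}):
\[
u=U+N_2Z_2U^2+\left[N_2^2Z_2^2-4PX-2N_1N_2Z_1Z_3\right]U^3+\cdots .
\]
The coefficient of $U^2$ in (\ref{Rbare}) becomes $-2s_1$. Since $P=3N_1+2N_2$ and $N_2^2-N_1^2=6(N_1+N_2)$, the coefficient of $U^3$ is
\[
2N_1\left[W_1-3Z_1S_{211}\right]
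+2N_2\left[W_2-4Z_1S_{211}-Z_1Z_2^2-2Z_2s_1\right]-N_1(n+14)Z_1^2Z_3 .
\]
The singular quantities $Z_2$ and $S_{211}$ cancel in each bracket, which checks the weights in (\ref{Rbare}). We obtain
\begin{equation}\label{Rc}
R_c=N_1U\left\{Z_1-2s_1U+\left[2N_2s_2+2N_1s_3-(n^2+28n+100)Z_1^2Z_3\right]U^2\right\}+{\cal O}(U^4).
\end{equation}

In particular,
\begin{equation}
z_c=N_1Z_1\sqrt{\frac\varepsilon{N_2}}\left\{1+\varepsilon\left[\frac{PD_1}{N_2^2}-\frac{c_0}2-\frac{2s_1}{N_2Z_1}\right]+{\cal O}(\varepsilon^2)\right\},
\end{equation}
with $Z_1$ evaluated at the actual $\sigma$. The leading term is the result of Refs.~\cite{luijten99,chamati01}; the constant $F_{2\sigma,\sigma}(0)$ of Ref.~\cite{chamati01} is ${\cal E}(d/2)$.

The limit $n\to\infty$ gives a further check. There $R_c=nuI_{R_c}$ and $1/U=1/u+n\sum'(G^{-1}+R_c)^{-2}$ hold exactly. They imply $R_c=nUZ_1-(nU)^3Z_1^2Z_3+\cdots$, as does Eq.~(\ref{Rc}).

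\subsection{Thermodynamic quantities}

Table~\ref{const} lists the constants for $d=1$ and $d=2$. None of them depends on $n$. We give the formulas for general $n$ and evaluate them for $n=1$, the case simulated in Refs.~\cite{luijten99,luijten02}.

\begin{table}[ht]
\caption{Lattice constants, each to the order in $\varepsilon$ that is needed. Parentheses after a number give the estimated error in its last digit (Appendix~\ref{appA}).}\label{const}
\begin{ruledtabular}
\begin{tabular}{lll}
 & $d=1$ & $d=2$\\ \hline
$D_1,\ D_2$ & $\pi+4\ln2,\ -\pi^2/3$ & $4\ln2,\ 0$\\
$c_0,\ c_1$ & $0.577216,\ 0.072816$ & $0.411413,\ 0.02911$\\
$Z_1$ & $-2.065253\,[1+1.343046\varepsilon+1.37025\varepsilon^2]$ & $-1.55598\,[1+0.77706\varepsilon+0.4040\varepsilon^2]$\\
$Z_3$ & $1.847228\,[1-2.25785\varepsilon]$ & $0.57358\,[1-1.0186\varepsilon]$\\
$Z_4$ & $0.822467\,[1-1.13992\varepsilon]$ & $0.15266\,[1-0.4809\varepsilon]$\\
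$Z_5,\ Z_6$ & $0.474287,\ 0.300514$ & $0.051439,\ 0.018782$\\
$s_1$ & $-10.4924-53.754\varepsilon$ & $-3.967(4)-11.06(1)\varepsilon$\\
$s_2,\ s_3$ & $-60.872,\ -1.449$ & $-11.26(2),\ 0.17(2)$\\
$\bar X$ & $-4.0561$ & $-0.800(3)$\\
$\bar S_{311},\ S_{221}$ & $-1.7949,\ 7.5697$ & $-0.309(2),\ 1.165(3)$\\
$\bar S_{411},\ S_{321}$ & $-0.4796,\ 2.3682$ & $-0.049(1),\ 0.225(2)$\\
$S_{222}$ & $1.8031$ & $0.16904$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsubsection{The pseudocritical point}

By Eq.~(\ref{main}), the coefficient of $\phi^2/2$ is $R_c+\theta+N_1Z_3U\theta^2+{\cal O}(U^2\theta^2,U\theta^3)$. It vanishes at
\begin{equation}
\theta=-R_c-N_1^3Z_1^2Z_3U^3+{\cal O}(\varepsilon^4).
\end{equation}
The pseudocritical temperature defined in this way is displaced from $T_c$ by an amount proportional to $L^{-1/\nu}$. For small $\varepsilon$ it lies above $T_c$, because $Z_1<0$.

\subsubsection{The Binder ratio}

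Binder's cumulant is $1-1/(3Q)$. To expand $Q$, let $y=\Phi^2$, and let $\langle\cdot\rangle_{q,\lambda}$ denote the average with weight $y^{q/2-1}e^{-\lambda y-y^2/4}dy$. Integration by parts gives
\begin{equation}\label{rec}
\langle y^{j+2}\rangle=(q+2j)\langle y^j\rangle-2\lambda\langle y^{j+1}\rangle .
\end{equation}
All moments thus reduce to $M_q(\lambda)=\langle y\rangle_{q,\lambda}$. Its Taylor series follows from
\begin{equation}
M_q'=M_q^2+2\lambda M_q-q,\qquad M_q(0)=2\,\Gamma\big(\tfrac{q+2}4\big)\big/\Gamma\big(\tfrac q4\big).
\end{equation}

Write ${\cal H}_{\rm eff}=\lambda y+y^2/4+V$ with $\lambda=z/2$. In the window $V={\cal O}(\varepsilon^{3/2})$, so two cumulants suffice. With
\begin{equation}
{\cal F}_q=\int_0^\lambda M_q\,d\lambda'+\langle V\rangle_{q,\lambda}
-\tfrac12\left[\langle V^2\rangle_{q,\lambda}-\langle V\rangle_{q,\lambda}^2\right]
\end{equation}
we have, for any $n$ and any fixed $z$,
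\begin{equation}\label{Qgen}
\ln\frac Q{Q_0}={\cal F}_n-2{\cal F}_{n+2}+{\cal F}_{n+4}+{\cal O}(\varepsilon^{7/2}),\qquad Q_0=\frac{M_n(0)^2}n .
\end{equation}

For $n=1$, $Q_0=0.456947$. At $T_c$, Eq.~(\ref{Qgen}) reads
\begin{align}
\ln\frac Q{Q_0}={}&-0.254762\lambda+0.096293\lambda^2-0.006821\lambda^3-0.013003\lambda^4\nonumber\\
&+0.007355\lambda^5-0.001237\lambda^6\nonumber\\
&+v_3(1.43010+0.27408\lambda-1.28278\lambda^2+0.71811\lambda^3)-35.898v_3^2\nonumber\\
&+v_4(8-4.7014\lambda-1.8667\lambda^2)+v_5(37.206-38.700\lambda)+168v_6 .
\end{align}
The couplings, obtained from Eqs.~(\ref{Hc}), (\ref{Ustar}) and (\ref{Rc}), are in Table~\ref{coup}.

\begin{table}[ht]
\caption{The critical couplings for $n=1$.}\label{coup}
\begin{ruledtabular}
\begin{tabular}{lll}
 & $d=1$ & $d=2$\\ \hline
$9U/\varepsilon$ & $1+3.3656\varepsilon-20.811\varepsilon^2$ & $1+1.4370\varepsilon-5.09\varepsilon^2$\\
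$z_c/\varepsilon^{1/2}$ & $-2.06525\,[1+1.8968\varepsilon-6.997\varepsilon^2]$ & $-1.55598\,[1+0.929\varepsilon-1.62\varepsilon^2]$\\
$v_3/\varepsilon^{3/2}$ & $0.30787\,[1-2.542\varepsilon]$ & $0.09560\,[1-1.43\varepsilon]$\\
$v_4/\varepsilon^{2}$ & $-0.10281\,[1-11.337\varepsilon]$ & $-0.01908\,[1-6.3\varepsilon]$\\
$v_5/\varepsilon^{5/2}$ & $0.04743$ & $0.005144$\\
$v_6/\varepsilon^{3}$ & $-0.02504$ & $-0.001565$
\end{tabular}
\end{ruledtabular}
\end{table}

For $d=1$ and $d=2$, respectively, we find
\begin{subequations}\label{Qser}
\begin{align}
Q/Q_0={}&1+0.26307\varepsilon^{1/2}+0.13728\varepsilon+0.9769\varepsilon^{3/2}\nonumber\\
&-0.2767\varepsilon^2-2.091\varepsilon^{5/2}+2.302\varepsilon^3+{\cal O}(\varepsilon^{7/2}),\label{Q1}\\
Q/Q_0={}&1+0.1982\varepsilon^{1/2}+0.0779\varepsilon+0.337\varepsilon^{3/2}\nonumber\\
&-0.002\varepsilon^2-0.45\varepsilon^{5/2}+0.33\varepsilon^3+{\cal O}(\varepsilon^{7/2}).\label{Q2}
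\end{align}
\end{subequations}
The last four terms of each series are new.

The coefficient of $\varepsilon^{3/2}$ is large and positive. Somewhat less than half of it comes from the $\Phi^6$ vertex, and almost all the rest from the correction to $z_c$. The curvature of this term cancels that of the square root at $\varepsilon\simeq0.09$ for $d=1$ and at $\varepsilon\simeq0.20$ for $d=2$. The singularity is therefore conspicuous only for $\varepsilon\lesssim0.1\,d$. The one-dimensional data of Ref.~\cite{luijten99} begin at $\varepsilon=0.1$.

For a quantitative test we use the two-dimensional data of Luijten and Bl\"ote~\cite{luijten02}, whose interaction includes all periodic images. At $\sigma=1.2$ the successive partial sums of (\ref{Q2}) give
\[
Q=0.514,\quad0.528,\quad0.567,\quad0.567,\quad0.546,\quad0.556,
\]
and the measured value is $0.559(4)$.

Larger $\varepsilon$ requires resummation. We use the diagonal Pad\'e approximant in $x=\sqrt\varepsilon$. It has no free parameter and gives the same answer whether it is applied to $Q$, to $1/Q$ or to Binder's cumulant. For $d=2$,
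\begin{equation}\label{pade}
\frac Q{Q_0}\simeq1+\frac{0.1982x+0.103x^2+0.649x^3}{1+0.126x+1.526x^2-0.802x^3}.
\end{equation}
Table~\ref{comp} shows the comparison. The one-loop values miss the data by more than seven standard errors at every point, whereas Eq.~(\ref{pade}) is within two.

\begin{table}[ht]
\caption{The critical ratio $Q$ for $n=1$, $d=2$. The last row is the boundary with short-range behavior, where the value $0.856$ is expected~\cite{luijten02}.}\label{comp}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\sigma$ & $\varepsilon$ & One loop~\cite{luijten99,chamati01} & Eq.~(\ref{pade}) & Monte Carlo~\cite{luijten02}\\ \hline
1.2 & 0.4 & 0.528 & 0.559 & 0.559(4)\\
1.4 & 0.8 & 0.566 & 0.645 & 0.650(3)\\
1.6 & 1.2 & 0.599 & 0.742 & 0.752(7)\\
1.75 & 1.5 & 0.621 & 0.826 & 0.840(10)
\end{tabular}
\end{ruledtabular}
\end{table}

The resummation has no error bound, and the choice of approximant matters more as $\varepsilon$ grows. For the first three rows, the diagonal approximant of $\ln Q$ gives $0.558$, $0.644$ and $0.737$. Separate $[1/1]$ approximants in $\varepsilon$ for the odd and even parts of $\ln(Q/Q_0)$ give $0.557$, $0.632$ and $0.703$.

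For $d=1$ the diagonal approximant of (\ref{Q1}) gives
\[
Q=0.512,\ 0.551,\ 0.587,\ 0.623,\ 0.658\quad\text{at}\quad\varepsilon=0.1,\ 0.2,\ 0.3,\ 0.4,\ 0.5 .
\]
These values lie within $0.002$ of a straight line, over the interval where Ref.~\cite{luijten99} reported linear behavior. That reference shows its data only graphically, so we do not compare point by point. Our line extrapolates to about $0.48$ at $\varepsilon=0$, rather than to $Q_0$. This small offset is what remains of the square root, and precise data at $\varepsilon\le0.1$ could detect it.

\subsubsection{The susceptibility}

In the original normalization the susceptibility is $\chi=\langle|\varphi(k=0)|^2\rangle/n$, so
\begin{equation}
\chi=\sqrt{\frac\Omega U}\Big(\frac L{2\pi}\Big)^\sigma\frac{M_n(0)}n\,
e^{{\cal F}_n-{\cal F}_{n+2}}\left[1+{\cal O}(\varepsilon^3)\right].
\end{equation}
The error here is set by the prefactor $U^{-1/2}$.

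For $n=1$ at $T_c$, let $\chi_0=2.02793\sqrt{\Omega/\varepsilon}\,(L/2\pi)^\sigma$. Then for $d=1$ and $d=2$, respectively,
\begin{subequations}
\begin{align}
\ln(\chi/\chi_0)&=0.8296\varepsilon^{1/2}-1.5450\varepsilon-0.090\varepsilon^{3/2}+13.34\varepsilon^2-2.75\varepsilon^{5/2}+{\cal O}(\varepsilon^3),\\
\ln(\chi/\chi_0)&=0.6250\varepsilon^{1/2}-0.6403\varepsilon+0.063\varepsilon^{3/2}+3.03\varepsilon^2-0.41\varepsilon^{5/2}+{\cal O}(\varepsilon^3).
\end{align}
\end{subequations}
Because the field is not renormalized, these amplitudes are universal once the coefficient of $|k|^\sigma$ is set to one.

\section{Conclusions}\label{concl}

We have extended the finite-size scaling theory of Refs.~\cite{luijten99,chamati01} by four orders in $\sqrt\varepsilon$. Equations (\ref{main}), (\ref{Ustar}) and (\ref{Rc}) determine the distribution of the rescaled magnetization through order $\varepsilon^3$, for all $n$ and $d=1,2,3$. The purely quartic effective Hamiltonian ceases to be sufficient at order $\varepsilon^{3/2}$.

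At the same order the series for the Binder ratio acquires a large term that hides the square-root singularity. With the new terms the theory agrees with the simulation at $d=2$, $\sigma=1.2$ without resummation. The diagonal Pad\'e approximant also agrees with the other published points in the long-range regime. Cutoff effects, mentioned in Refs.~\cite{luijten99,chamati01} as a possible cause of the discrepancy, are not needed at this accuracy.

We have not evaluated the lattice constants for $d=3$, and those for $d=2$ carry estimated rather than rigorous errors. The next order, $\varepsilon^{7/2}$, would require the four-loop self-energy on the torus and the three-loop vertices with four and six legs.

\appendix

\section{Asymptotic behavior and evaluation of the lattice sums}\label{appA}

We start from the standard bulk integral
\begin{gather}
\int\frac{d^dp}\Omega\,|p|^{-\alpha}|k-p|^{-\beta}=A(\alpha,\beta)|k|^{d-\alpha-\beta},\label{bulk}\\
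A(\alpha,\beta)=\tfrac12\Gamma(d/2)\,\omega(\alpha)\omega(\beta)\omega(2d-\alpha-\beta),\qquad
\omega(\alpha)=\frac{\Gamma\big((d-\alpha)/2\big)}{\Gamma(\alpha/2)}.\nonumber
\end{gather}
Suppose one of the three arguments of $\omega$ is $d-e$, with $e$ a nonzero multiple of $\varepsilon$, and the other two are $d/2+{\cal O}(\varepsilon)$. Expansion of the gamma functions shows that $A(\alpha,\beta)$ then equals
\begin{equation}\label{f}
f(e)=\frac1e\exp\left[\tfrac12D_1e+\tfrac18D_2e^2+{\cal O}(\varepsilon^3)\right].
\end{equation}
The constants in Eq.~(\ref{bh}) are $A=A(\sigma,\sigma)=f(\varepsilon)$ and $\tilde A=A(2\sigma,\sigma)=f(-\varepsilon)$.

The lattice analog of (\ref{bulk}) is an Euler--Maclaurin expansion for singular summands, of the type studied in Ref.~\cite{navot}. It can be derived as follows. By Ewald's splitting, $\sum'|m|^{-\alpha}e^{2\pi im\cdot x}$ is smooth on the torus away from $x=0$. Near $x=0$ it is the bulk Fourier transform of $|k|^{-\alpha}$, proportional to $|x|^{\alpha-d}$, plus the smooth function
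\[
{\cal E}(\alpha)-\frac{2\pi^2}d\,{\cal E}(\alpha-2)\,x^2+\cdots .
\]
A lattice convolution is a Fourier coefficient of the product of two such functions. Only the singular terms of the product contribute powers of $1/|m|$. Transforming them one by one gives
\begin{align}
\sum_{p\ne0,m}&|p|^{-\alpha}|m-p|^{-\beta}=\Omega A(\alpha,\beta)|m|^{d-\alpha-\beta}\nonumber\\
&+\left\{|m|^{-\beta}\left[{\cal E}(\alpha)+\frac{\beta(\beta+2-d)}{2d\,m^2}{\cal E}(\alpha-2)+{\cal O}(|m|^{-4})\right]+(\alpha\leftrightarrow\beta)\right\}.\label{asym}
\end{align}
The choices $(\alpha,\beta)=(\sigma,\sigma)$ and $(2\sigma,\sigma)$ give Eq.~(\ref{bh}).

The sums $B-Z_2=\sum_p(G_pG_{m-p}-G_p^2)$ and $\tilde B$ converge at $\varepsilon=0$, and the explicit poles in (\ref{bh}) cancel. Hence $\rho$ and $\tilde\rho$ are regular there. With $l=\ln|m|$,
\begin{align}
b&=\tfrac12D_1-c_0-l+\varepsilon\left[\tfrac12\big(\tfrac12D_1-l\big)^2+\tfrac18D_2-c_1\right]+\rho+{\cal O}(\varepsilon^2),\nonumber\\
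h&=G\big(\tfrac12D_1+c_0+l\big)+\tilde\rho+{\cal O}(\varepsilon).
\end{align}
We insert these into Eqs.~(\ref{s123}) and (\ref{Sbar}) and into $S_{j21}=Z_1Z_{j+2}+\sum'G^jh$. The terms without a remainder are given by $\sum'G^jl^i=(-1)^i\Omega^{-j/2}{\cal E}^{(i)}(j\sigma)$.

The remainders are small. They obey two exact sum rules, which follow from $\sum_mB=Z_1^2$ and $\sum_m\tilde B=Z_1Z_2$:
\begin{equation}\label{rules}
{\sum}'\rho=-Z_1^2-Z_2-A\,{\cal E}(\varepsilon),\qquad{\sum}'h=-Z_3 .
\end{equation}

\emph{One dimension.} Here ${\cal E}=2\zeta$, and the square bracket in (\ref{asym}) is, to all orders,
\[
2\sum_{j\ {\rm even}}\frac{\Gamma(\beta+j)}{j!\,\Gamma(\beta)}\,\zeta(\alpha-j)\,m^{-j}.
\]
For $|m|\ge2$ we truncate this series at its smallest term, which is of order $10^{-5}$ or less. The values at $|m|=1$ then follow from (\ref{rules}). At $\varepsilon=0$ this gives $\rho(1)=-0.01735$, $\rho(2)=-0.00328$ and $\tilde\rho(1)=-0.03672$. To first order in $\varepsilon$, $\sum'G\rho=-0.02989-0.080\varepsilon$.

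There are two independent checks. First, direct summation gives
\[
B(1)-Z_2=\sum_{p\ge1}\left[\frac1{\sqrt{p(p+1)}}-\frac1p\right]=-0.55819,
\]
which reproduces $\rho(1)$. Second, partial fractions give $\sum_{p\ne0,m}|p|^{-1}|m-p|^{-1}=4H_m/m-2/m^2$, with $H_m$ the harmonic numbers. This yields $S_{221}=7.56966$, the same value as the route through $h$. It also yields $S_{222}=\frac32\zeta(3)$.

\emph{Two dimensions.} Here ${\cal E}(s)=4\zeta(s/2)\beta_D(s/2)$, with $\beta_D$ the Dirichlet beta function. Zagier's identity~\cite{dhoker} gives $(2\pi)^3S_{222}={\cal E}(6)+\pi^3\zeta(3)$.

For the other sums we use the terms displayed in (\ref{asym}):
\begin{align*}
\rho&\simeq-0.018209\,(1+1.894\varepsilon)\,|m|^{-\sigma-2},\\
\sqrt{2\pi}\,\tilde\rho&\simeq-0.039789\,|m|^{-3}-0.036418\,|m|^{-4}.
\end{align*}
These fall short of the sum rules by $0.0288+0.045\varepsilon$ and $0.0912$, respectively. We assign the deficits to the shell $|m|=1$.

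To estimate the error we assign them entirely to the shell $|m|=\sqrt2$ instead. The resulting changes, rounded up, are the errors in Table~\ref{const}. They move the coefficients of $\varepsilon^{3/2}$, $\varepsilon^{5/2}$ and $\varepsilon^3$ in Eq.~(\ref{Q2}) by about $10^{-4}$, $0.002$ and $0.01$.

\section{The bulk coefficient $\beta_4$}\label{appB}

An $\ell$-loop diagram enters the four-point vertex as $(-1)^\ell u^{\ell+1}$ times a weight and an integral. Its contribution to the coefficient of $g^{\ell+1}$ in $\beta$ is $(-1)^{\ell+1}\ell$ times the weight times the residue. By the residue we mean the coefficient of $1/\varepsilon$ after subtraction of subdivergences. Diagrams that factorize at a vertex have no residue.

The weights are those of the ordinary $\varphi^4$ theory~\cite{kleinert}. They involve
\[
P_1=3n^2+22n+56,\qquad P_2=n^2+20n+60 .
\]
Counterterms do not depend on the infrared regulator. We therefore set the external momenta to zero, perform the inner integrals with Eq.~(\ref{bulk}), and cut off the remaining ones using $\int_{|k|>1}d^dk\,|k|^{-d-e}/\Omega=1/e$.

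The bubble has weight $N_2$ and counterterm $-1/\varepsilon$. The two-loop diagram $\int G^2B$ has weight $4P$ and subtracted value $f(\varepsilon)/(2\varepsilon)-1/\varepsilon^2$. Its counterterm is $\delta=1/(2\varepsilon^2)-D_1/(4\varepsilon)$. These results give Eq.~(\ref{ms}). At three loops there are five types of diagram.

(a) A loop made of two lines and two bubbles has weight $4P_1$ if the bubbles are adjacent and $4P_2$ if they are opposite. Its subtracted value is
\[
\frac{f(\varepsilon)^2}{3\varepsilon}-\frac{f(\varepsilon)}{\varepsilon^2}+\frac1{\varepsilon^3},
\]
with residue $(D_1^2-D_2)/24$.

(b) The fully nested diagram has weight $16P_2$. Its subtracted value is
\[
\frac{f(\varepsilon)f(2\varepsilon)}{3\varepsilon}-\frac{f(\varepsilon)}{2\varepsilon^2}+\frac\delta\varepsilon,
\]
with residue $(3D_1^2+D_2)/24$.

(c) The diagram $\iint G_p^2G_q^2B(p+q)$ has weight $2P_1$. Cutting off both momenta and ordering their moduli, we find the subtracted value
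\[
\frac{f(\varepsilon)}{3\varepsilon^2}\left[1-2J\varepsilon^2+{\cal O}(\varepsilon^3)\right]-\frac1{\varepsilon^3}+\frac{2\delta}\varepsilon,
\qquad J=\int_0^1\frac{dy}y\,\overline{\ln|\hat p+y\hat q|},
\]
where the bar is an angular average. For $d=1,2,3$ one has $J=-\pi^2/24$, $0$ and $\frac12-\pi^2/24$, that is, $J=D_2/8$. The residue is $(D_1^2-D_2)/24$.

(d) The bubble with a sunset insertion has weight $4N_1N_2$ and residue $C/3$, where
\[
C=\lim_{\varepsilon\to0}A(\sigma,\sigma)A(\varepsilon,\sigma)=\frac{\Gamma(d/2)^2\,\Gamma(-d/4)}{4\,\Gamma(3d/4)} .
\]

(e) The tetrahedron has weight $8P$. In position space its residue is $K/3$, where, with $\hat e$ a unit vector,
\[
K=\Omega^{-2}\int d^dx\,d^dy\,\big(|x|\,|y|\,|x-\hat e|\,|y-\hat e|\,|x-y|\big)^{-d/2}.
\]
For $d=1$ and $d=2$ this is a real or complex integral of Selberg type~\cite{forrester}. Its values are
\[
K_{d=1}=\frac{3\,\Gamma(1/4)^4}{4\pi}=41.2511,\qquad
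K_{d=2}=\frac{\Gamma(1/4)^4}{8\,\Gamma(3/4)^4}=9.57854 .
\]

Adding the five contributions, we obtain
\begin{equation}
\beta_4=\tfrac34P_1(D_1^2-D_2)+\tfrac12P_2(13D_1^2+3D_2)+4N_1N_2C+8PK .
\end{equation}
For $n=1$ this is $28911.7$ in one dimension and $6475.3$ in two.

The result can be checked in two ways. When the factorizing diagrams are included, the triple and double poles add up to $N_2^3/\varepsilon^3-\frac73N_2PD_1/\varepsilon^2$. This is what the renormalization group requires, for every $n$.

The same residues also determine $\nu$. For $n=1$ the $\varphi^2$ insertion has weights $3$ and $18$ at one and two loops. For the diagrams (a)--(d) its weights are $54$, $216$, $54$ and $36$. At the fixed point they give
\begin{equation}
\sigma-\frac1\nu=\frac\varepsilon3+\frac{D_1}9\varepsilon^2+\left[\frac{D_1^2-D_2}{108}-\frac{8K}{81}\right]\varepsilon^3+{\cal O}(\varepsilon^4).
\end{equation}
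The bracket equals $-3.7199$ for $d=1$ and $-0.87485$ for $d=2$, in agreement with Table~1 of Ref.~\cite{zheng26}. The value $-0.3535815$ listed there for $d=3$ fixes $K_{d=3}=3.7628$.

\end{document}
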